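\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\II}{\mathbb I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\oA}{\overline{\mathfrak A}}
\newcommand{\Vs}{V_{\rm sing}}
\newcommand{\supp}{\operatorname{supp}}

\title{The resolvent algebra of non-relativistic Bose fields:\\
singular interactions and the limits of stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The algebra of observables of a non-relativistic Bose field is known to be stable under the dynamics if the pair potential is continuous and vanishes at infinity. This result is extended to repulsive cores of arbitrary strength in $s\geq2$ dimensions, to singularities of either sign up to the critical class $L^{s/2}$, $s\ge3$, and to contact interactions in one dimension. The Coulomb, Lennard-Jones and Lieb--Liniger models are covered. For bounded, uniformly continuous tails of the potential, a necessary and sufficient condition for stability is found. Counterexamples show that the critical exponent is optimal and that monotonicity of a repulsive core is not sufficient. The main tool is a local smoothing estimate for one particle in a many-body system, which holds uniformly in the energies of all other particles.
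\end{abstract}

\section{Introduction}

The resolvent algebra of Buchholz and Grundling \cite{BuGr} is a C*-algebra of canonical quantum systems on which interacting dynamics can act. For a Bose field in $s$ spatial dimensions, Buchholz proved \cite[Thm.~4.6]{Bu1} that a natural completion $\oA$ of its gauge invariant part is mapped onto itself by the time evolution generated by
\begin{equation}\label{e1.1}
H=\int\! dx\,\nabla a^*(x)\nabla a(x)+\int\! dx\!\int\! dy\;a^*(x)a^*(y)\,V(x-y)\,a(x)a(y)\,,
\end{equation}
provided that $V$ is continuous and vanishes at infinity. For such regular potentials the result has been carried over to field operators \cite{Bu2} and to fermions \cite{Si1}, and they are also the setting of the recent article \cite{Bu4}. They do not include the Coulomb force, the usual interatomic potentials, or contact interactions. It is remarked in \cite{Bu1,Bu4} that singular potentials could be admitted. But the examples given in \cite[Sec.~6]{Bu3}, like the results on point interactions in \cite{Mo}, concern a single particle. We are not aware of a corresponding many-body theorem.

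In this article we prove such a theorem and determine its limits. We consider potentials consisting of a local singularity, a bounded part vanishing at infinity, and a bounded, uniformly continuous tail $V_\infty$. Two kinds of singularities are admitted. The first may have either sign and belongs to $L^{s/2}$ if $s\ge3$, to some $L^p$ with $p>1$ if $s=2$, and is a finite measure if $s=1$. The second, for $s\geq2$, is a radial repulsive core $v(|x|)$ such that $r^\kappa v(r)$ is non-increasing for some $\kappa>0$. No upper bound is imposed on the core, so $|x|^{-12}$ and $e^{1/|x|}$ are allowed. We show that, for all these potentials, $\oA$ is stable under the dynamics \emph{if and only if}
\begin{equation}\label{e1.2}
\lim_{|y|\to\infty}\big(V_\infty(x+y)-V_\infty(y)\big)=0\,,\qquad x\in\RR^s .
\end{equation}
All further conclusions of \cite[Thm.~4.6]{Bu1} then hold as well.

One might expect that every positive potential which is bounded away from the origin and has compact support is admissible, or at least every monotone one. Both expectations turn out to be wrong. Stability fails for a positive potential lying in $L^p$ for all $p<s/2$. It fails for a monotone potential which is comparable to $|x|^{-12}$ near the origin. In one dimension it fails for the singularity $|x|^{-1}$. These failures occur already for two or three particles. They thus differ from the non-invariance of the unextended CAR algebra found by Siebert \cite{Si2}, which is caused by large particle numbers.

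The proof in \cite{Bu1} uses the Dyson series, which is not available for strong cores. We show instead that $\oA$ is stable if particles which are far out in phase space decouple from the others. The difficult case is that of fast particles. They collide violently with each other, and one must exclude that they return to a given region arbitrarily often. This is achieved by a many-body version of the local smoothing estimate for the Schr\"odinger equation, cf.\ \cite{CoSa}. Lavine's positive commutator for repulsive forces \cite{La} controls only particles which carry a fixed fraction of the total energy. We reach the remaining ones by induction, using a partition of velocity space modelled on Graf's partition of configuration space \cite{Gr}. Singularities of the first kind are simpler. They are handled by estimates of Strichartz type, in the spirit of \cite{IoOC,Ya,Ho}.

The plan of the article is as follows. Section~2 fixes the algebra and the Hamiltonians. In Sec.~3 stability is reduced to a cluster property. Section~4 contains the smoothing estimate, and Sec.~5 the stability theorem. The converse statements are proven in Sec.~6. A summary follows, and an appendix supplies the estimates for singularities of the first kind.

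\section{Framework}

Let $\II_n\doteq\{1,\dots,n\}$ and $\cH_n\doteq L^2(\RR^{ns})$. The symmetric subspace of $\cH_n$ is $\cF_n$, and $\cF=\oplus_n\cF_n$ is Fock space. The operator norm on $\cF_n$ is denoted by $\|\cdot\|_n$. For $I\subset\II_n$ we write $\cH_I$ for the tensor product of the single particle spaces labelled by $I$. If $T_m$ is a permutation invariant operator on $\cH_m$ and $|I|=m$, then $T_I$ denotes its action on the factors in $I$. If $T$ is a single particle operator, $T_j$ denotes its action on the $j$th factor. We put $P\doteq-i\nabla$ and $\langle x\rangle\doteq(1+x^2)^{1/2}$.

\medskip\noindent\textit{Observables:} We need only the following description of $\oA$, given in \cite[Thm.~3.5]{Bu1}. A bounded operator $A$ on $\cF$ which preserves the particle number belongs to $\oA$ if and only if there are permutation invariant compact operators $K_m$ on $\cH_m$, $m\in\NN_0$, such that
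\begin{equation}\label{e2.1}
A\upharpoonright\cF_n=A_n\upharpoonright\cF_n\,,\qquad A_n\doteq\sum_{M\subset\II_n}K_M\,,\qquad n\in\NN_0 .
\end{equation}
(The terms with $|M|=m$ add up to the operator called $C_{m,n}$ in \cite{Bu1}. The coherence condition imposed there says that $K_m$ does not depend on $n$.) In particular, $\oA\upharpoonright\cF_n$ is separable, and $\oA$ is closed under bounded limits in the seminorms $\|\cdot\|_n$. Moreover, $\oA$ contains all bounded functions of $a^*(g)a(g)$, $g\in\cH_1$.

\medskip\noindent\textit{Hamiltonians:} All pair potentials are real and even.

\medskip\noindent\textbf{Definition:} A potential is \emph{admissible} if $V=\Vs+V_0+V_\infty$, where $V_0$ is bounded, measurable and tends to $0$ at infinity, $V_\infty$ is bounded and uniformly continuous, and $\Vs$ has compact support and is of one of the following types.
\begin{itemize}
\item[(I)] If $s\geq3$, then $\Vs\in L^p$ with $s/2\le p<\infty$. If $s=2$, then $\Vs\in L^p$ with $1<p<\infty$. If $s=1$, then $\Vs$ is a finite signed measure.
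\item[(II)] $s\geq2$ and $\Vs(x)=v(|x|)$, where $v:(0,\infty)\to[0,\infty)$ and $r\mapsto r^\kappa v(r)$ is non-increasing for some $\kappa>0$.
\end{itemize}

\noindent In case (II) we may assume that $v(r)=0$ for $r\ge1$, shifting the rest into $V_0$. The Coulomb and Yukawa potentials of either sign in three dimensions, and $\pm\delta$ in one dimension, are of type (I). The Lennard-Jones potential and all repulsive inverse powers are of type (II).

For the purposes of an induction we include a bounded real external potential $Y$ and put
\begin{equation}\label{e2.2}
H_n^Y\doteq\sum_jP_j^2+\sum_{k\neq l}V(x_k-x_l)+\sum_jY(x_j)\,,\qquad U_n^Y(t)\doteq e^{-itH_n^Y}\,.
\end{equation}
These operators act on the unsymmetrized space $\cH_n$ and are defined as form sums. In case (I) the potential is infinitesimally form bounded, by the Sobolev inequalities. In case (II), and for the positive potentials of Sec.~6, the form domain consists of all vectors in the Sobolev space $H^1$ with finite potential energy. The superscript $Y$ is dropped when no confusion can arise. The restrictions of the operators \eqref{e2.2} to $\cF_n$ define the Hamiltonian $H$ on $\cF$, which for $Y=0$ is \eqref{e1.1}. We put $\alpha(t)\doteq\mathrm{Ad}\,e^{itH}$.

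\section{Structure of observables and clustering}

The operators in $\oA$ do not register particles which are far away or very fast. We now make this precise and turn it into a criterion for stability.

\medskip\noindent\textbf{Definition:} A bounded sequence $\psi_k\in\cH_J$ is \emph{escaping} if $T_j\psi_k\to0$ for all $j\in J$ and all compact operators $T$ on $\cH_1$. (For $J=\emptyset$ there is no condition.) A sequence in $\cH_n$ is \emph{elementary} if it has the form $\phi\otimes\psi_k$, where $\II_n$ is the disjoint union of $I$ and $J$, $\phi\in\cH_I$, and $\psi_k\in\cH_J$ is escaping.

\medskip
We fix finite rank projections $\Pi_r$ on $\cH_1$ which increase to $1$, and put $Q^J_r\doteq\prod_{j\in J}(1-\Pi_r)_j$. A bounded sequence $\psi_k$ escapes if and only if $\psi_k-Q^J_{r_k}\psi_k\to0$ for some $r_k\to\infty$. It follows that
\begin{equation}\label{e3.1}
K_M(\phi\otimes\psi_k)\to0\qquad\text{if $K_M$ is compact on $\cH_M$ and } M\cap J\neq\emptyset\,.
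\end{equation}
The next lemma is a simple instance of concentration compactness, cf.\ \cite{Le}.

\begin{lemma}\label{l3.1}
Every bounded sequence $\Psi_k\in\cH_n$ has a subsequence with the following property: for each $\varepsilon>0$ it differs, for large $k$, by at most $\varepsilon$ from a finite sum of elementary sequences. If $\Psi_k\to0$ weakly, only elementary sequences with $J\neq\emptyset$ are needed.
\end{lemma}

\begin{proof}
Pass to a subsequence for which all limits $m_j(r)\doteq\lim_k\|(\Pi_r)_j\Psi_k\|^2$ exist. They increase with $r$ to some $m_j$. Choose $r_k\to\infty$ so slowly that $\|(\Pi_{r_k})_j\Psi_k\|^2\to m_j$ for all $j$. Then $\|(\Pi_{r_k}-\Pi_r)_j\Psi_k\|^2\to m_j-m_j(r)$, which is small for large $r$. So $\Psi_k$ is close to
\[
\prod_j(\Pi_r+1-\Pi_{r_k})_j\,\Psi_k=\sum_{I\subset\II_n}\Big(\prod_{i\in I}(\Pi_r)_i\Big)\,Q_{r_k}^{\II_n\setminus I}\,\Psi_k\,.
\]
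Each term is a finite sum of elementary sequences. The term with $I=\II_n$ tends to $0$ if $\Psi_k\to0$ weakly.
\end{proof}

\noindent\textbf{Definition:} The potential $V$ has the \emph{cluster property} $(\mathrm C_n)$ if, for all $Y$, all $t\in\RR$ and all elementary sequences in $\cH_n$,
\begin{equation}\label{e3.2}
U^Y_n(t)(\phi\otimes\psi_k)-U^Y_I(t)\phi\otimes U^{Y'}_J(t)\psi_k\to0\,,\qquad Y'\doteq Y+2|I|\,V_\infty\,.
\end{equation}

\noindent This holds trivially if $I$ or $J$ is empty. Note that the escaping particles may go on interacting with each other.

\begin{lemma}\label{l3.2}
If $(\mathrm C_n)$ holds, then $U^Y_n(t)$ maps escaping sequences in $\cH_n$ to escaping sequences.
\end{lemma}

\begin{proof}
Let $\psi_k\in\cH_n$ be escaping, let $T$ be compact and put $\Phi_k\doteq T_jU_n(t)\psi_k$. Then $\|\Phi_k\|^2=\langle U_n(-t)T_j^*\Phi_k,\psi_k\rangle$. By Lemma~\ref{l3.1}, applied to arbitrary subsequences, it suffices to show that this scalar product tends to $0$ when $\Phi_k$ is replaced by an elementary sequence $\phi\otimes\psi_k'$. If $j\in J$, this is clear. If $j\in I$, then by \eqref{e3.2} its first entry is asymptotically of the form $\phi'\otimes\psi_k''$ with a fixed $\phi'\in\cH_I$. Since $I\neq\emptyset$, the projection onto $\phi'$ sends $\psi_k$ to $0$ in the limit.
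\end{proof}

\begin{proposition}\label{p3.3}
If $(\mathrm C_n)$ holds for all $n$, then $\alpha(t)(\oA)=\oA$, $t\in\RR$.
\end{proposition}

\begin{proof}
Relation \eqref{e3.2} and the conclusion of Lemma~\ref{l3.2} are equivalent to the statements that the operators
\[
\big(U^Y_n(t)-U^Y_I(t)\otimes U^{Y'}_J(t)\big)\big(|\phi\rangle\otimes Q_r^J\big)\qquad\text{and}\qquad T_jU^Y_n(t)\,Q_r^{\II_n}
\]
tend to $0$ in norm as $r\to\infty$. So both remain true in the presence of further tensor factors on which the dynamics does not act.

Let $A\in\oA$ be given by \eqref{e2.1}, and put
\[
A_n(t)\doteq U_n(-t)A_nU_n(t)\,,\qquad K_n(t)\doteq\sum_{L\subset\II_n}(-1)^{n-|L|}A_L(t)\,.
\]
By inclusion and exclusion, $A_n(t)=\sum_{M\subset\II_n}K_M(t)$. So we have to show that $K_n(t)$ is compact. By Lemma~\ref{l3.1} it is enough to prove that $K_n(t)(\phi\otimes\psi_k)\to0$ for elementary sequences with $J\ne\emptyset$, and we may assume that $\phi$ is a product vector.

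Fix $L$. By the cluster property, $U_L(t)(\phi\otimes\psi_k)$ is asymptotically equal to $U_{L\cap I}(t)\phi\otimes\psi_k'$. Here $\psi_k'$ arises from $\psi_k$ by the evolution of the particles in $L\cap J$, and it escapes by Lemma~\ref{l3.2}. According to \eqref{e3.1}, $A_L$ acts on this sequence asymptotically like $A_{L\cap I}$. Applying the cluster property once more, at time $-t$, we obtain
\[
\big(A_L(t)-A_{L\cap I}(t)\big)(\phi\otimes\psi_k)\to0\,.
\]
Since $J\neq\emptyset$, one has $\sum_L(-1)^{|L|}A_{L\cap I}(t)=0$. This proves $\alpha(t)(\oA)\subset\oA$ for all $t$, and hence equality.
\end{proof}

\section{Local smoothing}

In this section $s\geq1$ is arbitrary and, up to Proposition~\ref{p4.3}, $Y=0$ and $V(x)=v(|x|)$. The function $v:(0,\infty)\to[0,\infty)$ is non-increasing and vanishes for $r\geq1$. We write $H_n=P^2+W$ on $L^2(X)$, $X\doteq\RR^{ns}$, and $\Psi(t)\doteq U_n(t)\Psi$. It is convenient to add a label $0$ with $x_0\doteq0$ and $P_0\doteq0$, which takes no part in the interaction. We put $x_{kl}\doteq x_k-x_l$ and $P_{kl}\doteq P_k-P_l$.

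There are non-increasing functions $v_\delta$, vanishing for $r\ge1$, such that $v_\delta(|x|)$ is smooth on $\RR^s$ and $v_\delta$ increases to $v$ almost everywhere as $\delta\to0$. By the monotone convergence theorem for forms \cite{Sim}, the corresponding Hamiltonians converge to $H_n$ in the strong resolvent sense.

For $u\in H^1(X)$ let $\varrho_{kl}(u;r)$ be the density of the distribution of $|x_{kl}|$ with respect to $|u|^2dx$. It is continuous for $r>0$. The trace inequality gives $\varrho_{kl}(u;r)\le C\|u\|\,\|u\|_{H^1}$, locally uniformly in $r>0$. Our first lemma is a Morawetz estimate, based on the commutator of Lavine \cite{La}.

\begin{lemma}\label{l4.1}
For $\Psi$ in the form domain of $H_n$ one has
\[
\int_0^1\!dt\,\Big(\sum_{0\le k<l\le n}\!\|\langle x_{kl}\rangle^{-3/2}P_{kl}\Psi(t)\|^2+\!\sum_{1\le k<l\le n}\int r\,\varrho_{kl}(\Psi(t);r)\,|dv|(r)\Big)\le C\,\|\Psi\|\,\|(H_n+1)^{1/2}\Psi\|\,,
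\]
where $C$ depends only on $n$ and $s$.
\end{lemma}

\begin{proof}
Let $V$ first be smooth. Put $w(x)\doteq\sum_{0\le k<l\le n}\langle x_{kl}\rangle$ and $D\doteq\nabla w\cdot P+P\cdot\nabla w$. Then
\[
i[H_n,D]=4\,P\cdot\nabla^2w\,P-\Delta^2w-2\,\nabla w\cdot\nabla W\,.
\]
The Hessian of $\langle y\rangle$ is at least $\langle y\rangle^{-3}$, so the first term dominates the first sum in the statement. The second term is bounded. For the third, put $b(y)\doteq y/\langle y\rangle$. For $k,l\geq1$,
\[
x_{kl}\cdot(\nabla_kw-\nabla_lw)=2\,x_{kl}\cdot b(x_{kl})+\sum_{m\neq k,l}x_{kl}\cdot\big(b(x_{km})-b(x_{lm})\big)\geq2|x_{kl}|^2/\langle x_{kl}\rangle\,,
\]
because $b$ is the gradient of a convex function and $x_{km}-x_{lm}=x_{kl}$. Hence $-\nabla w\cdot\nabla W\geq\sum_{1\le k<l}|x_{kl}|\,|v'(|x_{kl}|)|$. The expectation value of $D$ in $\Psi(t)$ is bounded by $C\|\Psi\|\,\|H_n^{1/2}\Psi\|$. Integration over $t$ gives the result.

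In the general case we apply this to $v_\delta$. The vectors $\Psi_\delta(t)$ converge to $\Psi(t)$ in norm and are bounded in $H^1$. So the densities $\varrho_{kl}$ converge locally uniformly on $(0,\infty)$, while $|dv_\delta|\to|dv|$ vaguely. The statement follows by lower semicontinuity and Fatou's lemma.
\end{proof}

From now on we assume that $r^\kappa v(r)$ is non-increasing. Then $r\,|dv|\geq\kappa\,v\,dr$, so the lemma also controls the potential energy. In terms of
\[
\cM(u)\doteq\sum_{0\le k<l\le n}\|\langle x_{kl}\rangle^{-3/2}P_{kl}u\|+\|W^{1/2}u\|+\|u\|
\]
it gives
\begin{equation}\label{e4.1}
\int_0^1\!dt\;\cM(\Psi(t))^2\le C\,\|\Psi\|\,\|(H_n+1)^{1/2}\Psi\|\,.
\end{equation}
Note that $\cM(\beta u)\le C\cM(u)$ if $\beta$ is a bounded smooth function with bounded gradient.

We use the standard notation of many-body scattering theory. Let $a$ be a partition of $\{0,\dots,n\}$ into $|a|$ clusters, and write $k\sim l$ if $k,l$ lie in the same cluster. Let $X_a\doteq\{x\in X:x_{kl}=0\text{ for all }k\sim l\}$ and $X^a\doteq X_a^\perp$. Vectors and momenta are decomposed accordingly, $x=x^a+x_a$ and $P=P^a+P_a$. Let $W^a$ be the sum of the potentials within the clusters, and put
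\[
H^a\doteq(P^a)^2+W^a\,,\qquad H_a\doteq H^a+P_a^2\,,\qquad U_a(t)\doteq e^{-itH_a}\,.
\]
For the partition with a single cluster, $H^a=H_n$.

We shall represent functions of $H^a$ by the wave operators $\cos(r\sqrt{H^a})$, as in \cite{ChGrTa}. The operator $\cos(r\sqrt{H^a})$ enlarges the support of a function by at most $|r|$. Its action depends only on the values of the potential within this distance from the support. These facts are classical for smooth potentials, and they persist in the limit $\delta\to0$.

\begin{lemma}\label{l4.2}
Let $f\in C_c^\infty(\RR)$ and $\lambda\geq1$. For every partition $a$ and every $u$ in the form domain of $H_n$,
\[
\big\|\big(f(H^a/\lambda^2)-f((P^a)^2/\lambda^2)\big)u\big\|\le C\lambda^{-1}\cM(u)\,.
\]
\end{lemma}

\begin{proof}
Assign to $x\in X$ the partition into the connected components of the graph with edges $|x_{kl}|\le3$. Mollifying the indicator functions of the resulting regions over a distance $1/2$, we obtain a smooth partition of unity $\{q_b\}$ with bounded gradients. On $\supp q_b$, distances within clusters of $b$ are at most $3n+1$. Within distance $1/2$ from $\supp q_b$, distances between different clusters of $b$ exceed $1$.

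Let $c$ be the coarsest common refinement of $a$ and $b$. Then $W^a=W^c$ on this neighborhood. We have $f(H^a/\lambda^2)=\int\!dr\,\lambda G(\lambda r)\cos(r\sqrt{H^a})$ for some Schwartz function $G$, and the region $|r|>1/2$ contributes $O(\lambda^{-1})$. So, acting on $q_bu$ and up to an error $C\lambda^{-1}\|u\|$, we may replace $H^a$ by $H^c+Z$, where $Z\doteq(P^a-P^c)^2$. The positive operators $H^c$ and $Z$ commute, and $|f(y+z)-f(z)|\le C\sqrt y$ for $y\geq0$. Hence
\[
\big\|\big(f((H^c+Z)/\lambda^2)-f(Z/\lambda^2)\big)q_bu\big\|\le C\lambda^{-1}\|(H^c)^{1/2}q_bu\|\le C\lambda^{-1}\cM(u)\,.
\]
In the last step we used that $|P^c|$ is bounded by a multiple of the sum of the $|P_{kl}|$ within the clusters of $c$, and that the corresponding $x_{kl}$ are bounded on $\supp q_b$. The same estimate holds with $(P^c)^2$ in place of $H^c$, and $(P^c)^2+Z=(P^a)^2$. Summing over $b$ completes the proof.
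\end{proof}

The main result of this section says that every particle gains half a derivative, locally in space and on average in time. Its classical analogue is a bound on the length of the path of a particle in a bounded region, which does not depend on the energy. We put $\Lambda\doteq\langle P\rangle^{1/2}$ on $\cH_1$.

\begin{proposition}\label{p4.3}
Let $V$ be the sum of a bounded potential and $v(|x|)$, where $v\ge0$ vanishes for $r\geq1$ and $r^\kappa v(r)$ is non-increasing for some $\kappa>0$. Let $Y$ be bounded, $\chi\in C_c^\infty(\RR^s)$ and $T>0$. There is a constant $C$ such that
\begin{equation}\label{e4.2}
\int_{-T}^T\!dt\;\|\Lambda_j\chi_j\,U_n^Y(t)\Psi\|^2\le C\|\Psi\|^2\,,\qquad\Psi\in\cH_n\,,\ j\in\II_n\,.
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1: Reductions.} By Duhamel's formula and Minkowski's inequality, the estimate is stable under bounded perturbations. So we drop the bounded potentials. It is also enough to integrate over $[0,1]$.

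Next, it suffices to prove the estimate uniformly for vectors $\Psi_m$ with spectral support in $[m,m+1]$, $m\in\NN_0$. To see this, take a Schwartz function $\varphi$ with $\varphi\ge1$ on $[0,1]$ whose Fourier transform has compact support. By translation in time, the functions $t\mapsto\varphi(t)\Lambda_j\chi_j\Psi_m(t)$ have $L^2$-norm at most $C\|\Psi_m\|$. The supports of their Fourier transforms have bounded overlap. So Plancherel's theorem gives \eqref{e4.2} for finite sums $\sum_m\Psi_m$, and hence for all $\Psi$.

The case $m=0$ is trivial. So let $\|\Psi\|=1$, with spectral support in $[\lambda^2,\lambda^2+1]$, $\lambda\geq1$. All constants below are independent of $\Psi$ and $\lambda$. We write $u\approx u'$ if the norm of $u-u'$ in $L^2([0,1];\cH_n)$ is at most $C\lambda^{-1/2}$. By \eqref{e4.1}, $\cM(\Psi(t))$ has $L^2$-norm at most $C\lambda^{1/2}$. Thus
\begin{equation}\label{e4.3}
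\|u(t)\|\le C\lambda^{-1}\cM(\Psi(t))\quad\text{implies}\quad u\approx0\,.
\end{equation}
We claim that
\begin{equation}\label{e4.4}
\chi_j\Psi(\cdot)\approx u_1\qquad\text{for some $u_1$ with}\qquad\int_0^1\!dt\;\|\Lambda_ju_1(t)\|^2\le C\,.
\end{equation}
This implies the result. Indeed, splitting at $|P_j|=\lambda$, we get
\[
\|\Lambda_j\chi_j\Psi(t)\|\le\|\Lambda_ju_1(t)\|+C\lambda^{1/2}\|\chi_j\Psi(t)-u_1(t)\|+C\lambda^{-1/2}\cM(\Psi(t))\,,
\]
and each term is bounded in $L^2([0,1])$. In the proof of \eqref{e4.4} we assume by induction that the proposition holds for fewer than $n$ particles. For $n=1$ this assumption will not be used.

\smallskip
\textit{Step 2: Partition of velocity space.} Put $\rho_a\doteq(20n)^{-|a|}$ and
\[
\Omega_a\doteq\{\xi\in X:\ |\xi^a|<\rho_a\,,\ \ |(\xi_a)_{kl}|>10\rho_a\ \text{ for all }k\not\sim l\}\,.
\]
These open sets cover $X$. For, given $\xi$, choose among the partitions with $|\xi^a|<\rho_a$ one with the least number of clusters. (The finest partition has $\xi^a=0$.) If $|(\xi_a)_{kl}|\le10\rho_a$ for some $k\not\sim l$, then merging the two clusters would give a partition $a'$ with $|\xi^{a'}|\le|\xi^a|+10\sqrt n\,\rho_a<\rho_{a'}$, contrary to this choice.

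Take $f_0\in C_c^\infty((1/2,3))$ with $f_0=1$ on $[1,2]$. By Lemma~\ref{l4.2}, $\Psi(\cdot)=f_0(H_n/\lambda^2)\Psi(\cdot)\approx f_0(P^2/\lambda^2)\Psi(\cdot)$. The support of $\xi\mapsto f_0(\xi^2)$ does not meet the set $\Omega_a$ with $|a|=1$. So this function is a finite sum of functions $g\in C_c^\infty(\Omega_a)$ with $|a|\geq2$. We choose their supports so small that, for each $g$, there are unit vectors $e_{kl}\in\RR^s$ with
\begin{equation}\label{e4.5}
e_{kl}\cdot(\xi_a)_{kl}>10\rho_a\qquad\text{for }k\not\sim l\,,\ \xi\in\supp g\,.
\end{equation}
Fix such a function, and put $\rho\doteq\rho_a$ and $g_\lambda\doteq g(P/\lambda)$. It suffices to prove \eqref{e4.4} for $\chi_jg_\lambda\Psi(\cdot)$. Note that $\|[\chi_j,g_\lambda]\|\le C\lambda^{-1}$.

\smallskip
\textit{Step 3: Decoupling of the clusters.} If $k\not\sim l$, then $|\xi_{kl}|\geq8\rho$ on $\supp g$, so $\|g_\lambda u\|\le C\lambda^{-1}\|P_{kl}u\|$. Let $\beta$ be a bounded smooth function with bounded gradient, on whose support $x_{kl}$ is bounded. Then \eqref{e4.3} gives
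\begin{equation}\label{e4.6}
g_\lambda\,\beta\,\Psi(\cdot)\approx0\,.
\end{equation}
If $j\not\sim0$, we take $\beta=\chi_j$ and are done. So let $j\sim0$.

Choose a smooth $\theta_0$ with $\theta_0(y)=0$ for $|y|\le1$ and $\theta_0(y)=1$ for $|y|\geq2$. Let $\theta$ be the product of the functions $\theta_0(x_{kl})$ over all $1\le k<l\le n$ with $k\not\sim l$. By \eqref{e4.6}, $g_\lambda\Psi(\cdot)\approx g_\lambda\theta\Psi(\cdot)$. Choose a real $f\in C_c^\infty((-1,4\rho^2))$ with $f=1$ on $[0,\rho^2]$. Choose also a real $F\in C_c^\infty(X_a)$, equal to $1$ on the projection of $\supp g$, on whose support the inequalities \eqref{e4.5} hold. The operator
\[
\Xi\doteq f(H^a/\lambda^2)\,F(P_a/\lambda)
\]
commutes with $H_a$. Since $g_\lambda=g_\lambda F(P_a/\lambda)f((P^a)^2/\lambda^2)$, Lemma~\ref{l4.2} yields
\begin{equation}\label{e4.7}
g_\lambda\Psi(\cdot)\approx g_\lambda\,\Xi\,\theta\,\Psi(\cdot)\,.
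\end{equation}

The potentials between the clusters vanish on the support of $\theta$. Hence $H_a\theta\Psi(t)=\theta H_n\Psi(t)+[P^2,\theta]\Psi(t)$, and therefore
\begin{equation}\label{e4.8}
\Xi\theta\Psi(t)=U_a(t)\,\Xi\theta\Psi+\sum_{k\not\sim l}\int_0^t\!d\tau\;U_a(t-\tau)\,\Xi\,h_{kl}(\tau)\,,\qquad\sum_{k\not\sim l}h_{kl}(\tau)=i[P^2,\theta]\Psi(\tau)\,.
\end{equation}
The first order part of $[P^2,\theta]$ is a sum of terms $\nabla\theta_0(x_{kl})\cdot P_{kl}$, multiplied by bounded functions. So we can arrange that $h_{kl}(\tau)$ has support in $|x_{kl}|\le2$ and $\|h_{kl}(\tau)\|\le C\cM(\Psi(\tau))$. Thus $h_{kl}$ has norm at most $C\lambda^{1/2}$ in $L^2([0,1];\cH_n)$.

\smallskip
\textit{Step 4: Two clusters pass each other only once.} Fix $k\not\sim l$ and put $z(x)\doteq e_{kl}\cdot x_{kl}$, so that $|z(x)|\le\sqrt2|x|$. We show that
\begin{equation}\label{e4.9}
\big\|1_{\{\pm z\le2\}}\,U_a(\pm\tau)\,\Xi\,1_{\{|z|\le2\}}\big\|\le C(1+\lambda\tau)^{-2}\,,\qquad\tau\geq0\,.
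\end{equation}
The same argument applies with $\Xi^2$ in place of $\Xi$. We treat the upper sign and may assume that $\rho\lambda\tau>2$. The operator $U_a(\tau)\Xi$ is the product of an internal and an external factor.

The internal factor is $e^{-i\tau H^a}f(H^a/\lambda^2)=\int\!dr\,G(r)\cos(r\sqrt{H^a})$, where
\[
G(r)=\frac{\lambda}{2\pi}\int\!d\omega\;e^{-i\lambda r\omega-i\lambda^2\tau\omega^2}f(\omega^2)\,.
\]
Here $|\omega|\le2\rho$. So, for $|r|\geq5\rho\lambda\tau$, the derivative of the phase is at least $\lambda|r|/5$ in modulus, and partial integration gives $|G(r)|\le C\lambda(\lambda|r|)^{-3}$. Up to an error $C(\lambda^2\tau)^{-2}$ in norm, the internal factor therefore changes $z$ by at most $5\sqrt2\,\rho\lambda\tau<8\rho\lambda\tau$.

The external factor $e^{-i\tau P_a^2}F(P_a/\lambda)$ is the convolution on $X_a$ with a constant multiple of
\[
y\mapsto\lambda^{\dim X_a}\int\!d\xi\;e^{i\lambda y\cdot\xi-i\lambda^2\tau\xi^2}F(\xi)\,.
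\]
If $z(y)\le10\rho\lambda\tau$, then \eqref{e4.5} gives $|y-2\lambda\tau\xi|\geq C^{-1}(|y|+\lambda\tau)$ on $\supp F$. By partial integration, the $L^1$-norm of the kernel over this half space is at most $C(\lambda^2\tau)^{-2}$. Up to this error, the external factor increases $z$ by at least $10\rho\lambda\tau$. The product thus increases $z$ by more than $2\rho\lambda\tau>4$, up to an error $C(\lambda\tau)^{-2}$. This proves \eqref{e4.9}.

\smallskip
\textit{Step 5: Conclusion.} Put $\Phi\doteq\int_0^1\!d\tau\,U_a(-\tau)\Xi h_{kl}(\tau)$. By \eqref{e4.9} for $\Xi^2$,
\[
\|\Phi\|^2\le C\int_0^1\!\!\int_0^1\!d\tau\,d\tau'\,(1+\lambda|\tau-\tau'|)^{-2}\,\|h_{kl}(\tau)\|\,\|h_{kl}(\tau')\|\le C\,.
\]
Let $\zeta$ be a smooth function of $z$ which is $0$ for $z\le-1$ and $1$ for $z\geq1$. Then
\[
\int_0^t\!d\tau\,U_a(t-\tau)\Xi h_{kl}(\tau)-\zeta\,U_a(t)\Phi=\Big((1-\zeta)\int_0^t-\;\zeta\int_t^1\Big)d\tau\;U_a(t-\tau)\,\Xi\,h_{kl}(\tau)\,.
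\]
By \eqref{e4.9} and Young's inequality, the right hand side has $L^2$-norm at most $C\lambda^{-1}\lambda^{1/2}$. We insert this into \eqref{e4.7} and \eqref{e4.8} and commute $\chi_j$ with $g_\lambda$. It follows that $\chi_jg_\lambda\Psi(\cdot)\approx u_1$, where $u_1$ is a finite sum of terms
\[
g_\lambda\,\zeta\,\chi_j\,U_a(t)\Phi\,,\qquad\|\Phi\|\le C\,,
\]
with $\zeta=1$ for the first term in \eqref{e4.8}.

The operator $g_\lambda$ commutes with $\Lambda_j$, and $\Lambda_j\zeta\Lambda_j^{-1}$ is bounded by interpolation. Finally, $U_a(t)$ is the tensor product of the evolutions of the clusters of $a$. The cluster containing $0$ and $j$ has fewer than $n$ particles, since $|a|\geq2$. So the induction hypothesis bounds $\int_0^1dt\,\|\Lambda_j\chi_jU_a(t)\Phi\|^2$. This proves \eqref{e4.4}.
\end{proof}

\section{Dynamics of observables}

We can now establish the cluster property. For repulsive cores it rests on the fact that a point has capacity zero if $s\geq2$. So a particle with a bounded wave function is unlikely to be hit by the core of another one.

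\begin{lemma}\label{l5.1}
Let $V$ be admissible and satisfy \eqref{e1.2}, and let $\Vs$ be zero or of type {\rm(II)}. Then $(\mathrm C_n)$ holds for all $n$.
\end{lemma}

\begin{proof}
We use induction in $n$, the case $n=1$ being trivial. Let $I,J\neq\emptyset$ and, without loss of generality, $t>0$. Put $\phi(\tau)\doteq U_I^Y(\tau)\phi$ and $\psi_k(\tau)\doteq U_J^{Y'}(\tau)\psi_k$. By approximation we may assume that $\phi$ has bounded spectral support for $H_I^Y$ and that $\psi_k$ lies in the domain of $H_J^{Y'}$. The potential is bounded from below, so $e^{-H_I^Y}$ is dominated by a multiple of the free heat kernel. Hence $\phi(\tau)$ is bounded in $L^\infty$, and also in $H^1$, uniformly in $\tau$.

We first show that, for $\chi\in C_c^\infty(\RR^s)$ and $j\in J$,
\begin{equation}\label{e5.1}
\int_0^t\!d\tau\;\|\chi_j\psi_k(\tau)\|^2\to0\,.
\end{equation}
For any $\sigma>0$ one has $\|\chi_j\psi_k(\tau)\|\le\|1_{\{|P_j|\le\sigma\}}\chi_j\psi_k(\tau)\|+\sigma^{-1/2}\|\Lambda_j\chi_j\psi_k(\tau)\|$. The first term involves a compact single particle operator. It tends to $0$ for each $\tau$, by Lemma~\ref{l3.2} and the induction hypothesis. The $L^2$-norm of the second is $O(\sigma^{-1/2})$, uniformly in $k$, by Proposition~\ref{p4.3}. This gives \eqref{e5.1}.

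Let $\omega_R(x_I)\doteq\omega(x_I/R)$, where $\omega$ is a smooth, compactly supported function equal to $1$ near $0$. Put $\phi_R(\tau)\doteq\omega_R\phi(\tau)$ and $\Psi_k(\tau)\doteq\phi_R(\tau)\otimes\psi_k(\tau)$. Given $\varepsilon>0$, choose a smooth function $\eta:\RR^s\to[0,1]$ with
\[
\eta=0\ \text{ near }0\,,\qquad\eta(y)=1\ \text{ for }|y|\geq1\,,\qquad\|1-\eta\|_{H^1}\le\varepsilon\,.
\]
This is possible for $s\geq2$. If $\Vs=0$, take $\eta=1$ instead. Put $\Theta\doteq\prod_{i\in I,j\in J}\eta(x_i-x_j)$. Since $\phi_R(\tau)$ is bounded and has compact support, integration over $x_I$ gives
\begin{equation}\label{e5.2}
\|(1-\Theta)(\phi_R(\tau)\otimes\psi)\|+\|\,|\nabla_j\Theta|\,(\phi_R(\tau)\otimes\psi)\|\le C_R\,\varepsilon\,\|\psi\|\,,\qquad\psi\in\cH_J\,,\ j\in J\,.
\end{equation}
Constants $C_R$ do not depend on $\eta$ or $k$.

The difference between $H_n^Y$ and $H_I^Y+H_J^{Y'}$ is the potential
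\[
Z\doteq2\sum_{i\in I,\,j\in J}\big(V(x_i-x_j)-V_\infty(x_j)\big)\,,
\]
and $Z\Theta$ is bounded. So $\Theta\Psi_k(\tau)$ lies in the domain of $H_n^Y$, and
\begin{align*}
(H_n^Y-i\partial_\tau)\,\Theta\Psi_k&=\Theta\,\big([P^2,\omega_R]\phi\otimes\psi_k\big)\\
&\quad+\Big((Z\Theta-\Delta\Theta)\Psi_k-2\sum_{i\in I}\nabla_i\Theta\cdot\nabla_i\Psi_k\Big)-2\sum_{j\in J}\nabla_j\Theta\cdot\nabla_j\Psi_k\,.
\end{align*}
By Duhamel's formula, $\|\Theta\Psi_k(t)-U_n(t)\Theta\Psi_k(0)\|$ is the supremum over unit vectors $\Phi$ of the modulus of the integral over $[0,t]$ of the scalar product of this expression with $\Phi(\tau)\doteq U_n(\tau)\Phi$. We estimate the three contributions.

The first is $O(R^{-1})$, uniformly in $\eta$ and $k$. In the second, the coefficients $Z\Theta-\Delta\Theta$ and $\nabla_i\Theta$ are bounded. By \eqref{e1.2} and the uniform continuity of $V_\infty$, they tend to $0$ as $\min_j|x_j|\to\infty$, uniformly for $x_I\in\supp\omega_R$. So this contribution vanishes for $k\to\infty$, by \eqref{e5.1}.

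For the third, choose a real $\chi\in C_c^\infty(\RR^s)$, depending only on $R$, such that $\chi(x_j)=1$ whenever $x_I\in\supp\omega_R$ and $|x_i-x_j|\le2$ for some $i\in I$. With $G\doteq\nabla_j\Theta$ we have
\begin{align*}
\langle\Phi(\tau),G\cdot\nabla_j\Psi_k(\tau)\rangle&=\big\langle\Lambda_j\chi_j\Phi(\tau),\,G\cdot\Lambda_j^{-1}\nabla_j\chi_j\Psi_k(\tau)\big\rangle\\
&\quad+\big\langle\chi_j\Phi(\tau),\,[G,\Lambda_j]\cdot\Lambda_j^{-1}\nabla_j\,\chi_j\Psi_k(\tau)\big\rangle\,.
\end{align*}
The operator $[G,\Lambda_j]\cdot\Lambda_j^{-1}\nabla_j$ is a pseudodifferential operator of order $0$ in $x_j$, uniformly in the other variables, and hence bounded. So the integral of the last term vanishes for $k\to\infty$, by \eqref{e5.1}. By \eqref{e5.2}, the first term is bounded by $C_R\,\varepsilon\,\|\Lambda_j\chi_j\Phi(\tau)\|\,\|\Lambda_j\chi_j\psi_k(\tau)\|$. Its integral is at most $C_R\,\varepsilon$, by Proposition~\ref{p4.3} applied to both factors.

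Using \eqref{e5.2} once more to remove $\Theta$, we arrive at
\[
\limsup_k\|\Psi_k(t)-U_n(t)\Psi_k(0)\|\le CR^{-1}+C_R\,\varepsilon\,.
\]
Letting first $\varepsilon\to0$ and then $R\to\infty$ gives \eqref{e3.2}.
\end{proof}

Singularities of type (I) are reduced to this case by the following lemma, which is proven in the appendix. Let $\delta_m$ be a sequence of even, positive, smooth mollifiers whose supports shrink to $0$.

\begin{lemma}\label{l5.2}
Let $V$ be admissible with $\Vs$ of type {\rm(I)}, and let $U_n^{(m)}(t)$ be the evolution in which $\Vs$ is replaced by $\Vs*\delta_m$. Then $\|U_n^{(m)}(t)-U_n(t)\|\to0$ for all $n$, $t$ and $Y$.
\end{lemma}

We have thus arrived at our main result.

\begin{theorem}\label{t5.3}
Let $V$ be an admissible potential whose tail satisfies \eqref{e1.2}, and let $Y$ be any bounded external potential. Then $\alpha(t)$, $t\in\RR$, is a group of automorphisms of $\oA$. For every $A\in\oA$ the function $t\mapsto\alpha(t)(A)$ is continuous in each seminorm $\|\cdot\|_n$. Moreover, $\oA$ has an invariant C*-subalgebra $\oA_\alpha$, dense with respect to these seminorms, such that $(\oA_\alpha,\alpha)$ is a C*-dynamical system.
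\end{theorem}

\begin{proof}
For type (II) the cluster property holds by Lemma~\ref{l5.1}. For type (I) that lemma applies to the mollified potentials, since $\Vs*\delta_m$ can be included in $V_0$. Relation \eqref{e3.2} passes to the norm limit of Lemma~\ref{l5.2}. So the first statement follows from Proposition~\ref{p3.3}.

Continuity is then automatic, by a familiar argument that is also used in \cite{Si2}. Let $\{B_\mu\}$ be a countable dense subset of $\oA\upharpoonright\cF_n$. Given $\varepsilon>0$, the sets $\{t:\|\alpha(t)(A)-B_\mu\|_n\le\varepsilon\}$ cover $\RR$. They are closed, because $\alpha(t)(A)$ is strongly continuous. By Baire's theorem one of them contains an interval. Since $\alpha$ is a group of isometries for $\|\cdot\|_n$, it follows that $\|\alpha(t)(A)-A\|_n\le2\varepsilon$ for small $|t|$.

The subalgebra is obtained as in \cite{Bu1}. For $f\in L^1(\RR)$ the integrals $\int\!dt\,f(t)\alpha(t)(A)$ converge in each seminorm, so they belong to $\oA$. They approximate $A$ in the seminorms when $f$ approaches the Dirac measure. Translations are continuous on $L^1(\RR)$, so $\alpha$ acts on these integrals continuously in the C*-norm. Let $\oA_\alpha$ be the C*-algebra which they generate.
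\end{proof}

\section{Limits of stability}

We now put $Y=0$ and show that the hypotheses of Theorem~\ref{t5.3} are close to optimal. Let $g\in\cH_1$ be normalized and $A\doteq\min(a^*(g)a(g),3)\in\oA$. Suppose that $B\doteq\alpha(t)(A)$ belongs to $\oA$, and let $B_1\doteq B\upharpoonright\cF_1$. Let $\psi_k\in\cF_m$, $m\in\{1,2\}$, be a normalized escaping sequence. Relations \eqref{e2.1} and \eqref{e3.1} give $Ba^*(\phi)\psi_k-a^*(B_1\phi)\psi_k\to0$ for $\phi\in\cH_1$. Since $a(\phi)\psi_k\to0$, it follows that
\begin{equation}\label{e6.1}
\lim_k\|a(g)\,e^{-itH}a^*(\phi)\psi_k\|=|\langle g,e^{-itP^2}\phi\rangle|\,.
\end{equation}
The next lemma shows that this relation is violated if an escaping particle, or an escaping pair, continues to exert a force. Let $T_k:\cH_1\to\cF_m$ be isometries such that $T_kf$ escapes for every $f$, and put $\iota_k\doteq1\otimes T_k:\cH_2\to\cH_{m+1}$. Let $O=O_1\times O_2$ be a product of open balls in $\RR^s$, and let
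\[
\widehat H\doteq-\Delta_1-m^{-1}\Delta_2+\widehat V(x_1-x_2)\qquad\text{on }C_c^\infty(O)\,.
\]
Here $\widehat V$ is bounded on $O_1-O_2$, and $\widehat V(\cdot-y)$ is not almost everywhere constant on $O_1$ for some $y\in O_2$.

\begin{lemma}\label{l6.1}
Suppose that there are $E_k\in\RR$ such that $G_k(t)\doteq e^{-it(H_{m+1}-E_k)}\iota_k$ satisfies
\begin{equation}\label{e6.2}
\lim_k\Big\|G_k(t)\Psi-\iota_k\Psi+i\int_0^t\!d\tau\,G_k(\tau)\widehat H\Psi\Big\|=0\,,\qquad\Psi\in C_c^\infty(O)\,,\ 0\le t\le1\,.
\end{equation}
Then there is some $A\in\oA$ with $\alpha(t)(A)\notin\oA$ for all small $t>0$.
\end{lemma}

\begin{proof}
By \eqref{e6.2} and density, $\limsup_k\|(G_k(\tau)-\iota_k)\Psi'\|\to0$ as $\tau\to0$, for every $\Psi'\in L^2(O)$. Using this for $\Psi'=\widehat H\Psi$ in \eqref{e6.2}, we find
\[
\limsup_k\|G_k(t)\Psi-\iota_k(\Psi-it\widehat H\Psi)\|=o(t)\,.
\]
Choose a normalized $g\in C_c^\infty(O_1)$ with $\int g=0$ such that the continuous function $F(y)\doteq\int\!dx\,\overline g(x)\widehat V(x-y)$ is not identically zero on $O_2$. Choose $\phi\in C_c^\infty(O_1)$ equal to $1$ near $\supp g$, and a normalized $f\in C_c^\infty(O_2)$ with $Ff\neq0$. Put $\Psi=\phi\otimes f$ and $\psi_k=T_kf$. Since $g$ is orthogonal to $\phi$ and $\Delta\phi$, the right hand side of \eqref{e6.1} is $o(t)$.

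Let $S$ be $\sqrt{m+1}$ times the projection onto $\cF_{m+1}$, so that $S\iota_k(\phi'\otimes f')=a^*(\phi')T_kf'$. As $T_kf'$ escapes, $a(g)S\iota_k\Psi'-T_k\int\!dx\,\overline g(x)\Psi'(x,\cdot)\to0$, first for product vectors and then for all $\Psi'\in\cH_2$. For $\Psi'=\Psi-it\widehat H\Psi$ the integral equals $-itFf$. So all limit points of the norms on the left hand side of \eqref{e6.1} are equal to $t\|Ff\|+o(t)$. Hence \eqref{e6.1} fails for small $t>0$.
\end{proof}

By Duhamel's formula, \eqref{e6.2} holds in particular if $\iota_k\Psi$ lies in the domain of $H_{m+1}$ for large $k$ and
\begin{equation}\label{e6.3}
(H_{m+1}-E_k)\,\iota_k\Psi-\iota_k\widehat H\Psi\to0\,.
\end{equation}

\begin{theorem}\label{t6.2}
In each of the following cases there is some $A\in\oA$ with $\alpha(t)(A)\notin\oA$ for some $t>0$.
\begin{itemize}
\item[(i)] $V$ is admissible and violates \eqref{e1.2}.
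\item[(ii)] $s\geq2$ and $V(x)=\sum_{k\geq1}k^4\,16^k\,1_{\{4^{-k}\le|x|<2\cdot4^{-k}\}}$. This positive potential belongs to $L^p$ for all $p<s/2$.
\item[(iii)] $s\geq2$ and $V(x)=\sum_{k\geq0}2^{12k}\,1_{\{2^{-k-1}\le|x|<2^{-k}\}}$. This potential is a non-increasing function of $|x|$, and $2^{-12}\le|x|^{12}V(x)\le1$ for $0<|x|<1$.
\item[(iv)] $s=1$ and $V(x)=|x|^{-1}1_{\{|x|<1\}}$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) By the Arzel\`a--Ascoli theorem there are $|y_k|\to\infty$ such that $V_\infty(\cdot-y_k)$ converges locally uniformly to a non-constant function $\widetilde V$. Take $m=1$, $T_kf\doteq f(\cdot-y_k)$, $E_k=0$, $\widehat V=2\widetilde V$, and large balls $O_1,O_2$. Then \eqref{e6.3} holds, since $\Vs$ has compact support and $V_0$ vanishes at infinity.

\smallskip
In cases (ii) and (iii) a pair of particles is trapped at a tiny distance. We take $m=2$, $\widehat V=4V$, and balls $O_1,O_2$ with disjoint closures such that $V(\cdot-y)$ is not constant on $O_1$ for some $y\in O_2$. We put
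\[
(T_kf)(x_2,x_3)\doteq f\big((x_2+x_3)/2\big)\,\varphi_k(x_2-x_3)\,,
\]
where $\varphi_k$ are normalized radial functions, specified below, whose supports shrink to the origin. The Cauchy--Schwarz inequality gives $\|a(g)T_kf\|\le\sqrt2\,\|g\|_\infty|\supp\varphi_k|^{1/2}\|f\|$, so $T_kf$ escapes. Since $V$ is bounded away from the origin and translations are continuous on $L^2$, one has
\begin{equation}\label{e6.4}
2\big(V(x_1-x_2)+V(x_1-x_3)\big)\iota_k\Psi-\iota_k\widehat V\Psi\to0\,,\qquad\Psi\in C_c^\infty(O)\,.
\end{equation}
The relative motion of the pair is governed by $h\doteq-2\Delta+2V$.

\smallskip
(ii) Let $r_k\doteq4^{-k}$. Let $\varphi$ be the lowest normalized radial eigenfunction of $h$ in the ball $|y|<2r_k$ with Dirichlet boundary conditions, and let $E_k$ be its eigenvalue. Since $V=0$ for $r_k/2\le|y|<r_k$, we have $E_k\le Cr_k^{-2}$. For $r_k<|y|<2r_k$ the function solves $\Delta\varphi=\mu^2\varphi$ with $\mu^2=k^4r_k^{-2}-E_k/2$, so $\mu r_k\geq k^2/2$ for large $k$. With the Agmon weight $w\doteq(e^{\mu(|y|-r_k)/2}-1)_+$, partial integration gives
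\[
\|\nabla(w\varphi)\|^2+\mu^2\|w\varphi\|^2=\|\,|\nabla w|\varphi\|^2\le\tfrac12\mu^2\big(\|w\varphi\|^2+1\big)\,.
\]
So the $H^1$-norm of $\varphi$ on $3r_k/2<|y|<2r_k$ decreases faster than any power of $r_k$. Cutting $\varphi$ off smoothly in this shell and normalizing, we obtain $\varphi_k$ with $\|(h-E_k)\varphi_k\|\to0$. Together with \eqref{e6.4} this gives \eqref{e6.3}.

\smallskip
(iii) Here the pair is trapped by reflection at a downward step, an effect discussed in \cite{GaGoLuTu}. Let $r_k\doteq2^{-k}$ and $M_k\doteq2^{12k}$. Let $\varphi_k$ be the lowest normalized radial Dirichlet eigenfunction of $h$ in the ball $|y|<r_k$, extended by $0$, and let $E_k$ be its eigenvalue. One has $V\geq M_k$ in the ball and $V=M_k$ in the shell $r_k/2\le|y|<r_k$. Hence $0\le E_k-2M_k\le Cr_k^{-2}$. Scaling the radial equation in this shell shows that the normal derivative of $\varphi_k$ has $L^2$-norm at most $Cr_k^{-3/2}$ on the sphere $|y|=r_k$. By Green's formula and \eqref{e6.4}, for $\Phi$ in the domain of $H_3$,
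\begin{equation}\label{e6.5}
\big|\langle(H_3-E_k)\Phi,\iota_k\Psi\rangle-\langle\Phi,\iota_k\widehat H\Psi\rangle\big|\le o(1)\,\|\Phi\|+Cr_k^{-3/2}\varrho_{23}(\Phi;r_k)^{1/2}\,.
\end{equation}
Let $\Phi$ be a unit vector with spectral support in $[0,kM_k]$. Lemma~\ref{l4.1} requires only monotonicity of the potential, and the potential has a jump of size at least $M_k/2$ at $r_k$. Therefore
\[
\int_0^1\!d\tau\;\varrho_{23}(e^{i\tau H_3}\Phi;r_k)\le C\,(kM_k)^{1/2}/(r_kM_k)\,.
\]
We apply \eqref{e6.5} to $e^{i\tau(H_3-E_k)}\Phi$ and integrate over $\tau$. The last term contributes at most $Cr_k^{-2}(k/M_k)^{1/4}=Ck^{1/4}2^{-k}$. This proves \eqref{e6.2} for the component with spectral support in $[0,kM_k]$.

For $\Psi'\in C_c^\infty(O)$ the energy of $\iota_k\Psi'$ is at most $CM_k$. So its component with energy above $kM_k$ tends to $0$, and by density this holds for all $\Psi'\in L^2(O)$. Thus the remaining component in \eqref{e6.2} vanishes in the limit as well.

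\smallskip
(iv) All functions in the form domain of $H_2$ vanish on the diagonal. So $\Sigma\doteq\mathrm{sgn}(x_2-x_1)$ commutes with $U_2(t)$, as in Girardeau's mapping \cite{Gi}. Let $f\in C_c^\infty(\RR)$ be normalized and $f_k(x)\doteq e^{ikx}f(x)$. Let $\phi=\phi_-+\phi_+$ be a normalized test function, where $\|\phi_-\|=\|\phi_+\|$ and the supports of $\phi_-$ and $\phi_+$ lie to the left and to the right of $\supp f$, respectively. With $\widetilde\phi\doteq\phi_--\phi_+$ we have
\[
\Psi_k\doteq\Sigma\,a^*(\phi)f_k=2^{-1/2}\big(\widetilde\phi\otimes f_k-f_k\otimes\widetilde\phi\big)\,.
\]
Denote free evolution by an argument $\tau$, so that $f_k(\tau,x)=e^{ikx-ik^2\tau}f(\tau,x-2k\tau)$. Antisymmetry and the rapid decay of the factors give, for $|x_1-x_2|\le1$ and $0\le\tau\le t$,
\[
|\Psi_k(\tau,x_1,x_2)|\le C\min(1,k|x_1-x_2|)\,\langle x_1\rangle^{-2}\langle k\tau\rangle^{-2}\,.
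\]
Hence $\int_0^td\tau\,\|V(x_1-x_2)\Psi_k(\tau)\|\le Ck^{-1/2}$, and Duhamel's formula yields $U_2(t)\Psi_k-\Psi_k(t)\to0$. For $t>0$ the packet $f_k(t)$ moves off to the right as $k\to\infty$. Therefore
\[
U_2(t)\,a^*(\phi)f_k=\Sigma\,U_2(t)\Psi_k=a^*(\widetilde\phi(t))f_k(t)+o(1)\,.
\]
For $g=\phi(t)$ the left hand side of \eqref{e6.1} is thus $|\langle\phi,\widetilde\phi\rangle|=0$, whereas the right hand side is~$1$.
\end{proof}

\section{Summary and outlook}

Theorems~\ref{t5.3} and \ref{t6.2}(i) decide the stability of $\oA$ for all admissible pair potentials: it holds precisely when the tail satisfies \eqref{e1.2}. In particular, Bose gases with Coulomb or Lennard-Jones interaction, and the Lieb--Liniger gas, can be described by C*-dynamical systems inside one and the same algebra of observables.

The conditions on the singularity cannot be relaxed in the obvious ways. The exponent in (I) is optimal for $s\geq3$ by Theorem~\ref{t6.2}(ii), and for $s=1$ by part (iv), even for positive potentials. For $s=2$ only the endpoint $p=1$ is left open, where the potential need not be form bounded. In (II) one cannot admit $\kappa=0$, by part (iii), nor $s=1$, by part (iv).

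We have not obtained a characterization of all singularities which lead to stability. Nor have we treated unbounded tails, such as the logarithmic potential in two dimensions, unbounded external traps, or sums of singularities of both types. The cluster property was established on the unsymmetrized spaces $\cH_n$ and makes no use of Bose statistics. It should therefore also be a suitable starting point for extending the results on fermions \cite{Si1} and on field algebras \cite{Bu2} to singular interactions.

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We prove Lemma~\ref{l5.2}. The many-body Strichartz estimates which we need are close to those in \cite{Ya,Ho}, and we include their short derivation. Put $p=1$ if $s=1$, and let $\gamma\doteq1-s/(2p)\geq0$. For a pair $\sigma=\{k,l\}$ and a function $B$ on $\RR^s$ let $B_\sigma\doteq B(x_k-x_l)$. Let $X_\sigma\doteq\{x:x_k=x_l\}$ and $X^\sigma\doteq X_\sigma^\perp$. We write $U_0(t)$ for the free evolution on $\cH_n$ and $\|\cdot\|_\tau$ for the norm of $L^2([0,\tau];\cH_n)$, $\tau\le1$. Then, for bounded $B,B'\in L^{2p}(\RR^s)$,
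\begin{align}
\|B_\sigma U_0(\cdot)\Psi\|_\tau&\le C\tau^{\gamma/2}\|B\|_{2p}\|\Psi\|\,,\label{eA.1}\\
\Big\|B_\sigma\int_0^{\,\cdot}\!du\;U_0(\cdot-u)B'_{\sigma'}h(u)\Big\|_\tau&\le C\tau^\gamma\|B\|_{2p}\|B'\|_{2p}\|h\|_\tau\,.\label{eA.2}
\end{align}

To see this, suppose first that $\sigma\cap\sigma'\neq\emptyset$. Then the scalar product is a non-degenerate bilinear form on $X_\sigma\times X_{\sigma'}$. For fixed $x^\sigma$ and $y^{\sigma'}$, the kernel of $U_0(t)$ therefore acts from $L^2(X_{\sigma'})$ to $L^2(X_\sigma)$ as $C|t|^{-s/2}$ times a unitary operator. So $U_0(t)$ maps $L^1(X^{\sigma'};L^2(X_{\sigma'}))$ into $L^\infty(X^\sigma;L^2(X_\sigma))$ with norm at most $C|t|^{-s/2}$. Interpolation and H\"older's inequality give $\|B_\sigma U_0(t)B'_{\sigma'}\|\le C|t|^{-s/(2p)}\|B\|_{2p}\|B'\|_{2p}$. If $\gamma>0$, Young's inequality yields \eqref{eA.2}, and the $TT^*$ argument yields \eqref{eA.1}.

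If $\gamma=0$, then $s\geq3$, and we use the endpoint case of \cite[Thm.~10.1]{KeTa}. It states the following. Let $\mathcal U(t):\cH\to\mathcal B_0^*$ be uniformly bounded, with $\|\mathcal U(t)\mathcal U(u)^*\|_{\mathcal B_1\to\mathcal B_1^*}\le C|t-u|^{-\nu}$ for some $\nu>1$, and let $\mathcal B$ be the real interpolation space $(\mathcal B_0,\mathcal B_1)_{1/\nu,2}$. Then $\mathcal U$ maps $\cH$ boundedly into $L^2(\RR;\mathcal B^*)$, and the retarded integral operator with kernel $\mathcal U(t)\mathcal U(u)^*$ maps $L^2(\RR;\mathcal B)$ boundedly into $L^2(\RR;\mathcal B^*)$. We apply this with $\nu=s/2$, $\mathcal U(t)\Psi=(U_0(t)\Psi,U_0(t)\Psi)$ and $\mathcal B_0=\cH_n\oplus\cH_n$, taking for $\mathcal B_1$ the direct sum of the above $L^1$-spaces for $\sigma$ and $\sigma'$. Then $\mathcal B$ contains the direct sum of the corresponding $L^{2s/(s+2)}$-spaces, and H\"older's inequality gives \eqref{eA.1} and \eqref{eA.2}.

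For disjoint pairs we follow Iorio and O'Carroll \cite{IoOC}. Operators referring to the relative motions of different pairs commute, so
\[
|\langle\Phi,B_\sigma U_0(t)B'_{\sigma'}\Psi\rangle|\le\|B'_{\sigma'}U_0(-t)\Phi\|\,\|B_\sigma U_0(t)\Psi\|\,.
\]
By \eqref{eA.1}, the Fourier transform of $1_{[0,\tau]}(t)B_\sigma U_0(t)B'_{\sigma'}$ is bounded in norm by $C\tau^\gamma\|B\|_{2p}\|B'\|_{2p}$. Plancherel's theorem then gives \eqref{eA.2}.

Now let $u(t)\doteq U_n^{(m)}(t)\Psi$ with $\|\Psi\|=1$. We write the mollified pair potential as a bounded function $S\in L^p$ plus a function which is bounded uniformly in $m$. This can be done with $\|S\|_p$ bounded uniformly in $m$ and, for $s\geq2$, as small as we like. Duhamel's formula, \eqref{eA.1} and \eqref{eA.2} give
\begin{equation}\label{eA.3}
\|B_\sigma(u-U_0(\cdot)\Psi)\|_\tau\le C\|B\|_{2p}\Big(\tau^\gamma\|S\|_p^{1/2}\sum_{\sigma'}\big\||S|_{\sigma'}^{1/2}u\big\|_\tau+C'\tau\Big)\,,
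\end{equation}
where $C$ does not depend on the splitting. We first take $B=|S|^{1/2}$ and make $\tau^\gamma\|S\|_p$ so small that the sum can be absorbed on the left. Returning to general $B$ and iterating in time, we obtain
\begin{equation}\label{eA.4}
\int_0^t\!dt'\,\|B_\sigma u(t')\|^2\le C_t\|B\|_{2p}^2\,,
\end{equation}
uniformly in $m$. Let $u'(t)\doteq U_n^{(m')}(t)\Phi$ with $\|\Phi\|=1$, and let $D\doteq\Vs*(\delta_m-\delta_{m'})$. Then
\begin{equation}\label{eA.5}
\big\langle\Phi,\big(U_n^{(m')}(-t)U_n^{(m)}(t)-1\big)\Psi\big\rangle=-2i\sum_\sigma\int_0^t\!dt'\,\langle u'(t'),D_\sigma u(t')\rangle\,.
\end{equation}
By \eqref{eA.4} this is at most $C_t\|D\|_p$ in modulus. For $s\geq2$ it follows that $U_n^{(m)}(t)$ is a Cauchy sequence in norm.

For $s=1$ the norms $\|D\|_1$ are only bounded. We divide $[0,t]$ into intervals of length $\tau$. On each of them we replace $u$ and $u'$ by the free evolutions of their values at the left endpoint. We square \eqref{eA.3}, with $\gamma=1/2$ and $B=|D|^{1/2}$, sum over the intervals and use \eqref{eA.4}. This shows that the replacement changes \eqref{eA.5} by $O(\tau^{1/2})$, uniformly in $m,m'$.

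There remain finitely many terms $\int\!dy\,D(y)\,\omega(y)$. Here $\omega(y)$ is the time integral, over one interval, of the scalar product of the restrictions of two normalized free solutions to the hyperplane $x_k-x_l=y$. By Plancherel's theorem in time, the part of a free solution with $|P_{kl}|>N$ has a restriction of $L^2$-norm at most $CN^{-1/2}$, uniformly in $y$. The restriction of the remaining part is bounded and Lipschitz continuous in $y$, with constants depending only on $N$. So the functions $\omega$ form a bounded, uniformly equicontinuous family, and $\int\!D\omega\to0$ uniformly as $m,m'\to\infty$. Letting $\tau\to0$ afterwards, we see that $U_n^{(m)}(t)$ is again a Cauchy sequence. Negative times are treated by taking adjoints.

Finally, by the Sobolev inequalities, $\Vs*\delta_m\to\Vs$ in the norm of quadratic forms on $H^1$. So the Hamiltonians converge in the resolvent sense, and the limit of $U_n^{(m)}(t)$ is $U_n(t)$. This completes the proof of Lemma~\ref{l5.2}.

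\end{document}
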